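\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The mean square remainder in the divisor problem]{The Lau--Tsang conjecture and the distribution of the mean square remainder in the divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta(x)$ be the error term in the Dirichlet divisor problem, and let $F(x)$ be the remainder in Cram\'er's asymptotic formula for $\int_0^x\Delta(u)^2du$. Lau and Tsang conjectured that
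\[
F(x)=-\frac{1}{4\pi^2}\,x\log^2x+\kappa x\log x+O(x)
\]
for some constant $\kappa$. We disprove this conjecture. We show that, once the two logarithmic terms are removed, $F(x)/x$ is a $B^2$-almost periodic function of $\sqrt x$, and that this function is $\Omega_\pm((\log\log x)^3)$. We also prove that both tails of its limiting distribution are of the form $\exp\big(-\exp((A+o(1))(V/\log V)^{1/3})\big)$, and we calculate the constant $A$. All of the results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the error terms of lattice point problems comes from their mean values. The oldest example concerns
\[
\Delta(x)=\sum_{n\le x}d(n)-x(\log x+2\gamma-1),
\]
where $d(n)$ is the number of divisors of $n$ and $\gamma$ is Euler's constant. Define $F(x)$ by
\begin{equation}\label{defF}
\int_0^x\Delta(u)^2du=\frac{x^{3/2}}{6\pi^2}\sum_{n=1}^\infty\frac{d(n)^2}{n^{3/2}}+F(x).
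\end{equation}
(Some authors start the integral at $1$ or $2$, which makes no difference here.) In 1922, Cram\'er \cite{Cr} proved that $F(x)\ll x^{5/4+\eps}$. In 1956, Tong \cite{To} obtained $F(x)\ll x\log^5x$, and in 1988 Preissmann \cite{Pr} lowered the exponent to $4$ by means of Hilbert's inequality. In 2009, Lau and Tsang \cite{LT2} proved
\begin{equation}\label{LTupper}
F(x)\ll x\log^3x\,\log\log x,
\end{equation}
which is the best bound recorded in the recent survey \cite{Zh}.

The function $F(x)$ has a main term of its own. In 1995, Lau and Tsang \cite{LT1} evaluated its integral and found that $F(x)=\Omega_-(x\log^2x)$. In the same year Tsang \cite{Ts} showed that there are constants $\kappa$ and $c_1$ for which
\begin{equation}\label{tsang}
\int_2^X\Big|F(x)+\frac{x\log^2x}{4\pi^2}-\kappa x\log x\Big|^rdx\ll(c_1r)^{4r}X^{r+1}\qquad(r\ge1).
\end{equation}
These two papers led to the following conjecture.

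\begin{conj}[Lau and Tsang]\label{conj}
There is a constant $\kappa$ such that, for all $x\ge2$,
\[
F(x)=-\frac{1}{4\pi^2}\,x\log^2x+\kappa x\log x+O(x).
\]
\end{conj}

\noindent For further discussion see Ivi\'c \cite[Section 4]{Iv2}, where the still sharper formula with $\lambda x+O(x^\alpha)$, $\alpha<1$, in place of $O(x)$ is also considered. In this article we disprove Conjecture \ref{conj} and identify the function which stands in place of its error term. Two standard notions are needed.

\begin{definition}
A real function $\phi$ on $[2,\infty)$ is \emph{$B^2$-almost periodic} if there are trigonometric polynomials $P_M$ with
\[
\lim_{M\to\infty}\limsup_{Y\to\infty}\frac1Y\int_2^Y|\phi(y)-P_M(y)|^2dy=0.
\]
A probability measure $\mu$ is the \emph{limiting distribution} of $\phi$ if $\frac1Y\int_2^Yf(\phi(y))dy\to\int f\,d\mu$ for every bounded continuous function $f$.
\end{definition}

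Heath-Brown \cite{HB2} proved that $x^{-1/4}\Delta(x)$ has a limiting distribution. His approximating polynomials are linear in the exponentials $e^{4\pi i\sqrt{nx}}$, and ours will be quadratic. Put $a_n=d(n)n^{-3/4}$. For a complex sequence $z=(z_n)_{n\in\mathbb N}$, let
\begin{equation}\label{defQ}
Q_M(z)=\frac1{4\pi^3}\sum_{n<m\le M}\frac{a_ma_n}{\sqrt m-\sqrt n}\,\Im(z_m\overline{z_n})-\frac1{8\pi^3}\sum_{m,n\le M}\frac{a_ma_n}{\sqrt m+\sqrt n}\,\Re(z_mz_n),
\end{equation}
and let $P_M(y)$ be the value of $Q_M$ at $z_n=e^{4\pi i\sqrt n\,y}$. We can now state the main theorem.

\begin{theorem}\label{main}
There are real constants $\kappa$ and $c$ such that the function
\begin{equation}\label{defG}
G(x)=\frac{F(x)}x+\frac{\log^2x}{4\pi^2}-\kappa\log x-c
\end{equation}
satisfies, uniformly for $2\le M\le Y$,
\begin{equation}\label{approx}
\frac1Y\int_Y^{2Y}|G(y^2)-P_M(y)|^2dy\ll M^{-1/2}+Y^{-1/20}.
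\end{equation}
Consequently $G(y^2)$ is $B^2$-almost periodic, and $G(y^2)$ and $G(x)$ have a common limiting distribution $\mu$.
\end{theorem}

Since $G$ is bounded in mean square, the constant $\kappa$ in \eqref{defG} is the one in \eqref{tsang}, and it is the only one for which Conjecture \ref{conj} could hold. The conjecture therefore says that $G$ is bounded. The uniformity in \eqref{approx} allows us to show that $G$ is unbounded in both directions, at a definite rate.

\begin{theorem}\label{omega}
We have
\[
F(x)=-\frac{1}{4\pi^2}\,x\log^2x+\kappa x\log x+\Omega_\pm\big(x(\log\log x)^3\big).
\]
In particular, Conjecture \ref{conj} is false.
\end{theorem}

We next determine how often $G$ is large. The answer involves a constant which we now define. Let $U_p$ and $U_p'$, for $p$ prime, be independent random variables, each taking the value $a=0,1,2,\ldots$ with probability $(a+1)(1-1/p)^2p^{-a}$. Let $\mathcal E$ be the event that $\min(U_p,U_p')\le1$ for every $p$, and set
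\begin{equation}\label{defTheta}
\Theta=\E\bigg[\mathbf 1_{\mathcal E}\max_{\psi\in\mathbb R}\sum_{j=1}^\infty\frac{\sin j\psi}{j^4}\prod_{p^b\| j}\Big(1+\frac{2b}{U_p+1}\Big)\Big(1+\frac{2b}{U_p'+1}\Big)\bigg],\qquad C=\frac{(\log4-1)\,\Theta}{6\pi^3}.
\end{equation}
The product is at most $d(j^2)^2$, so $\Theta$ is finite. The sine series has first coefficient $1$, so its maximum is at least $\pi/4$. As $\mathcal E$ has positive probability, $C>0$.

\begin{theorem}\label{tails}
As $V\to\infty$, each of $\mu((V,\infty))$ and $\mu((-\infty,-V))$ is equal to
\[
\exp\bigg(-\exp\bigg((1+o(1))\Big(\frac{3V}{C\log V}\Big)^{1/3}\bigg)\bigg).
\]
\end{theorem}

It follows that Conjecture \ref{conj} fails for a positive proportion of all $x$, whatever the implied constant. We also obtain the size of the moments in \eqref{tsang}.

\begin{cor}\label{moments}
(i) For every $V>0$, the sets $\{x\mid G(x)>V\}$ and $\{x\mid G(x)<-V\}$ have positive lower density.\\
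(ii) For every $r\ge1$ the limit
\[
m_r=\lim_{X\to\infty}\Big(\frac1X\int_2^X|G(x)|^rdx\Big)^{1/r}
\]
exists, and $m_r\sim C(\log r)^3\log\log r$ as $r\to\infty$.
\end{cor}

\noindent For comparison, \eqref{tsang} gives $m_r\ll r^4$.

If the frequencies in Theorem \ref{tails} remain valid on $[2,X]$ until they fall to a negative power of $X$, then the extreme values of $G$ there are about $\pm C(\log\log X)^3\log\log\log X$. This heuristic suggests that Theorem \ref{omega} is sharp up to a factor $\log\log\log x$. We do not improve the pointwise bound \eqref{LTupper}, and we leave open whether $F(x)\sim-(4\pi^2)^{-1}x\log^2x$ holds without an exceptional set.

Several earlier ideas enter the proofs. The study of $F$ through Vorono\"{\i}'s formula and the additive divisor problem goes back to \cite{LT1} and \cite{Ts}. For Theorem \ref{omega} we use the product resonator and the Gamma kernel of Lamzouri \cite{La}. Our phases lie on the boundary of the sector permitted in his theorem, so we add a short shift and let the parameter of the kernel tend to zero. For Theorem \ref{tails} we must find the maximum of a Hilbert form asymptotically. Nowak \cite{No}, for the circle problem, and Lau and Tsang \cite{LT2} saved powers of a logarithm in such forms by exploiting the irregularity of the coefficients. The number $\log4-1$ appears because $\sum d(n)$ is dominated by integers with about $2\log\log n$ prime factors, a fact used by Hafner \cite{Ha} in his omega theorem for $\Delta(x)$.

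Section 2 contains the facts about Vorono\"{\i}'s formula and the differences $\sqrt m-\sqrt n$ that we require. We prove Theorem \ref{main} in Section 3 and deduce Theorem \ref{omega} in Section 4. Theorem \ref{tails} and Corollary \ref{moments} are established in Section 5. As for notation, $\eps$ is an arbitrarily small positive number, not always the same, on which implied constants may depend. The statement $f=\Omega_\pm(g)$ means that $\limsup f/g>0$ and $\liminf f/g<0$. We write $\|u\|$ for the distance from $u$ to the nearest integer and $\sigma_{-1}(h)=\sum_{f\mid h}1/f$, and we put $d(u)=0$ when $u\notin\mathbb N$. The letter $q$ always denotes a squarefree integer.

\section{Vorono\"{\i}'s formula and differences of square roots}

This section has two aims. We replace $\Delta$ in \eqref{defF} by a finite sum, with an error which is a power smaller than $x$, and we count the small frequencies in the square of that sum. We begin with two simple estimates.

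\begin{lemma}\label{mv}
Let $(c_j)$ be a finite complex sequence and $(\lambda_j)$ a real sequence, repetitions being allowed. For any interval $I$ of length $Y$,
\[
\frac1Y\int_I\Big|\sum_jc_je^{4\pi i\lambda_jy}\Big|^2dy\ll\Big(\sum_j|c_j|\Big)\sup_{\ell\in\mathbb R}\sum_{\ell\le\lambda_j\le\ell+1/Y}|c_j|.
\]
\end{lemma}

\begin{proof}
Let $y_0$ be the midpoint of $I$ and $v=(y-y_0)/Y$. Majorize the indicator function of $I$ by $2(\sin v/v)^2$ and expand the square. The Fourier transform of the majorant is $O(Y)$ and is supported in $[-2/Y,2/Y]$. Hence only pairs with $|\lambda_j-\lambda_{j'}|\le1/(2\pi Y)$ contribute.
\end{proof}

Put $b_n=d(n)/\sqrt n$, so that $\sum_{n\le M}b_n^2\ll\log^4M$, and let
\[
S_M(z)=\sum_{n<m\le M}\frac{b_mb_n}{m-n}\,\Im(z_m\overline{z_n}).
\]

\begin{lemma}\label{coeff}
(i) For every $n$,
\[
\sum_{m\ne n}\frac{a_ma_n}{|\sqrt m-\sqrt n|}+\sum_{m}\frac{a_ma_n}{\sqrt m+\sqrt n}\ll n^{-1+\eps}.
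\]
(ii) If $|z_n|\le1$ for all $n$, then $Q_M(z)=S_M(z)/(2\pi^3)+O(\log^3M)$. The absolute values of the coefficients in \eqref{defQ} have sum $O(\log^5M)$.
\end{lemma}

\begin{proof}
In the ranges $m\le n/2$, $n/2<m\le2n$, and $m>2n$, the difference $|\sqrt m-\sqrt n|$ is of order $\sqrt n$, $|m-n|/\sqrt n$, and $\sqrt m$, respectively. Together with $d(m)\ll m^\eps$, this gives (i). For $n<m$ we have
\[
0\le\frac{a_ma_n}{\sqrt m-\sqrt n}-\frac{2b_mb_n}{m-n}=a_ma_n\frac{(m^{1/4}-n^{1/4})^2}{m-n}\le\frac{a_ma_n}{\sqrt m+\sqrt n}.
\]
The sum of the last expression over $m,n\le M$ is $\ll\sum_{m\le M}d(m)m^{-1}\log2m\ll\log^3M$. Finally, Cauchy's inequality for each value of $m-n$ gives $\sum_{n<m\le M}b_mb_n/(m-n)\ll\log^5M$.
\end{proof}

For $1\le N\le\infty$, let
\[
\Delta_N(u)=\frac{u^{1/4}}{\pi\sqrt2}\sum_{n\le N}a_n\cos\Big(4\pi\sqrt{nu}-\frac\pi4\Big).
\]

\begin{lemma}[Vorono\"{\i}, Meurman]\label{vor}
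(i) The series $\Delta_\infty(u)$ converges boundedly on compact subsets of $[1,\infty)$, and for non-integral $u>1$,
\[
\Delta(u)=\frac14+\Delta_\infty(u)-\frac{3u^{-1/4}}{32\sqrt2\,\pi^2}\sum_{n=1}^\infty\frac{a_n}{\sqrt n}\sin\Big(4\pi\sqrt{nu}-\frac\pi4\Big)+O(u^{-3/4}).
\]
(ii) For $2\le u\le N\le u^{20}$, the difference $\Delta(u)-\frac14-\Delta_N(u)$ is $O(u^\eps)$. It is $O(u^{-1/4})$ if $\|u\|\gg u^{5/2}N^{-1/2}$.
\end{lemma}

\begin{proof}
For (i) see \cite[Chapters 3 and 15]{Iv1}, and for (ii) see \cite{Me}.
\end{proof}

\begin{lemma}\label{replace}
Let $Y$ be large and $N=Y^{20}$. For $Y^2\le x\le4Y^2$,
\[
\int_0^x\Delta(u)^2du=\int_0^x\Delta_N(u)^2du+\frac x{16}+O(Y^{7/4+\eps}).
\]
\end{lemma}

\begin{proof}
Lemma \ref{mv} shows that a sum of $a_ne^{4\pi i\sqrt n\,t}$ over a subinterval of $K<n\le2K$ has mean square $\ll K^\eps(K^{-1/2}+T^{-1})$ on $0\le t\le T$. Putting $u=t^2$ and summing dyadically, we obtain
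\begin{equation}\label{lintail}
\int_0^X(\Delta_N-\Delta_K)^2du\ll X^{3/2}K^{-1/2}N^\eps\qquad(1\le K\le X\le N).
\end{equation}
By \eqref{lintail} with $K=1$ and Cram\'er's theorem, the range $u\le Y$ contributes $O(Y^{3/2+\eps})$ to both integrals in the lemma.

In the rest of the proof all integrals are over $[Y,x]$. Write $\Delta=\frac14+\Delta_N+W$. By Lemma \ref{vor}(ii), $W(u)\ll u^{-1/4}$ outside a set of measure $O(Y^{-3})$, on which $W\ll Y^\eps$. Thus $\int W^2\ll Y$ and $\int|W|\ll Y^{3/2}$. Termwise integration gives $\int\Delta_N\ll Y^{3/2}$. By \eqref{lintail} and Cauchy's inequality, $\int(\Delta_N-\Delta_Y)W\ll Y^{7/4+\eps}$.

It remains to bound $\int\Delta_YW$. By Lemma \ref{vor}(i), $W$ is the sum of $\Delta_\infty-\Delta_N$, the sine series, and $O(u^{-3/4})$. We shall use $\sum_{m\le Y}a_m\ll Y^{1/4+\eps}$. The term $O(u^{-3/4})$ contributes $O(Y^{5/4+\eps})$. For $m\le Y$ and $n>N$ the frequencies $\sqrt n\pm\sqrt m$ are of order $\sqrt n$, so termwise integration shows that $\Delta_\infty-\Delta_N$ contributes
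\[
\ll Y^3\sum_{m\le Y}a_m\sum_{n>N}\frac{a_n}{\sqrt n}\ll1.
\]
For the sine series we note that, for $m\le Y$ and all $n$,
\[
\int\cos\Big(4\pi\sqrt{mu}-\frac\pi4\Big)\sin\Big(4\pi\sqrt{nu}-\frac\pi4\Big)du\ll Y^{3/2}.
\]
Indeed, the integrand has no constant term even when $m=n$, and $|\sqrt m-\sqrt n|\gg Y^{-1/2}$ when $m\ne n$. Since $\sum a_n/\sqrt n$ converges, the sine series contributes $O(Y^{7/4+\eps})$.
\end{proof}

We now turn to the small frequencies, for which we need the additive divisor problem.

\begin{lemma}[Heath-Brown]\label{hb}
There are real polynomials $p_0,p_1,p_2$ of degree at most $2$, with $p_2=6/\pi^2$, such that the coefficients $c_i(h)=\sum_{f\mid h}p_i(\log f)/f$ satisfy
\[
\sum_{n\le v}d(n)d(n+h)=\sum_{i=0}^2c_i(h)\int_0^v\log^iu\,du+O(v^{5/6+\eps})
\]
uniformly for $1\le h\le v^{5/6}$.
\end{lemma}

\begin{proof}
This is \cite[Theorem 2]{HB1}, with the main term written as an integral.
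\end{proof}

Define
\[
R_N(\lambda)=\sum_{\substack{n<m\le N\\ \sqrt m-\sqrt n\le\lambda}}a_ma_n.
\]

\begin{prop}\label{spacing}
There are a real cubic polynomial $\Pi$ with leading coefficient $-16/3$ and numbers $\xi_N=\frac23\log^3N+O(\log^2N)$ such that, uniformly for $N^{-1/4}\le\lambda\le1/10$,
\[
R_N(\lambda)=\lambda\big(\xi_N+\Pi(\log(1/\lambda))\big)+O(\lambda^{5/4}).
\]
\end{prop}

\begin{proof}
Write $m=n+h$ and $u_h=(h/2\lambda)^2$. The condition $\sqrt m-\sqrt n\le\lambda$ is equivalent to $n\ge u_h(1-\lambda^2/h)^2$, and this lower limit lies in $[u_h-h/2,u_h]$. In particular $h\ll\lambda\sqrt n$. We replace the lower limit by $u_h$, the upper limit $N-h$ by $N$, and $(mn)^{-3/4}$ by $n^{-3/2}$. The total error is
\[
\ll\sum_{h\ge1}h\,u_h^{-3/2+\eps}+\sum_{h\ll\lambda\sqrt N}hN^{-3/2+\eps}\ll\lambda^2.
\]
Lemma \ref{hb} and partial summation evaluate each sum over $u_h<n\le N$ with error $O(u_h^{-2/3+\eps})$. These errors add up to $O(\lambda^{4/3-\eps})$. Therefore
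\begin{equation}\label{Rint}
R_N(\lambda)=\sum_{i=0}^2\int_{(2\lambda)^{-2}}^N\Big(\sum_{h\le2\lambda\sqrt u}c_i(h)\Big)\frac{\log^iu}{u^{3/2}}\,du+O(\lambda^{5/4}).
\end{equation}
For $v\ge1$ we have
\[
\sum_{h\le v}c_i(h)=\sum_{f\le v}\frac{p_i(\log f)}f\Big\lfloor\frac vf\Big\rfloor=\beta_iv+E_i(v),\qquad E_i(v)\ll\log^32v,
\]
with constants $\beta_i$, where $\beta_2=1$. The terms $\beta_iv$ contribute to \eqref{Rint} the amount
\[
2\lambda\sum_{i=0}^2\frac{\beta_i}{i+1}\Big(\log^{i+1}N-\Big(2\log\frac1{2\lambda}\Big)^{i+1}\Big).
\]
After the substitution $v=2\lambda\sqrt u$, the terms $E_i$ contribute
\[
4\lambda\sum_{i=0}^2\int_1^\infty\Big(2\log\frac v{2\lambda}\Big)^iE_i(v)\frac{dv}{v^2}+O(N^{-1/2}\log^5N).
\]
The last error is $O(\lambda^{5/4})$. The last sum is a polynomial of degree at most $2$ in $\log(1/\lambda)$ which does not depend on $N$. The proposition follows.
\end{proof}

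\section{Proof of the main theorem}

We square $\Delta_N$ and separate the frequencies $\sqrt m-\sqrt n$ by size. The small ones give the logarithmic terms of \eqref{defG}, by Proposition \ref{spacing}. The others give $P_M$ and a tail which is small in mean square.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $Y$ is large. Let $N=Y^{20}$, $\Lambda=Y^{-9/10}$, and $Y\le y\le2Y$. Integration by parts gives
\begin{equation}\label{parts}
\frac1{y^2}\int_0^yt^2e^{i\omega t}dt=\frac{e^{i\omega y}}{i\omega}+O\Big(\frac1{\omega^2y}\Big)\qquad(\omega>0).
\end{equation}
The real part of the left side is $y\,g(\omega y)$, where $g(v)=\int_0^1s^2\cos(vs)\,ds$. Now
\[
\int_0^{y^2}\Delta_N(u)^2du=\frac1{2\pi^2}\sum_{m,n\le N}a_ma_n\int_0^yt^2\Big(\cos\big(4\pi(\sqrt m-\sqrt n)t\big)+\sin\big(4\pi(\sqrt m+\sqrt n)t\big)\Big)dt.
\]
The cosines with $m=n$ give the main term of \eqref{defF}, with error $O(1)$. To the sines we apply \eqref{parts}, observing that $\sum_{m,n}a_ma_n(\sqrt m+\sqrt n)^{-2}$ converges. To the cosines with $|\sqrt m-\sqrt n|>\Lambda$ we also apply \eqref{parts}. By Lemma \ref{coeff}(ii), the error terms of \eqref{parts} for these cosines add up to $O((\Lambda Y)^{-1}\log^5N)$. Hence Lemma \ref{replace} yields
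\begin{equation}\label{split}
\frac{F(y^2)}{y^2}=\frac1{16}+\frac y{\pi^2}\int_0^\Lambda g(4\pi\lambda y)\,dR_N(\lambda)+P_N^*(y)+O(Y^{-1/20}),
\end{equation}
where $P_N^*$ is $P_N$ without the terms of the first sum in \eqref{defQ} that have $\sqrt m-\sqrt n\le\Lambda$.

We first evaluate the integral in \eqref{split}. Let $E(\lambda)=R_N(\lambda)-\lambda(\xi_N+\Pi(\log(1/\lambda)))$. Then $E(\lambda)\ll\Lambda^{5/4}$ for $0<\lambda\le\Lambda$. This follows from Proposition \ref{spacing} when $\lambda\ge Y^{-5}$, and from the monotonicity of $R_N$ when $\lambda<Y^{-5}$. Since $g$ and $g'$ are bounded, integration by parts shows that $E$ contributes
\[
\ll\Lambda^{5/4}(Y+\Lambda Y^2)\ll Y^{-1/40}.
\]
With $\Pi_1=\Pi-\Pi'$, the smooth part of $R_N$ contributes
\begin{equation}\label{smooth}
\frac1{4\pi^3}\int_0^{4\pi\Lambda y}g(v)\big(\xi_N+\Pi_1(\log4\pi y-\log v)\big)dv.
\end{equation}
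As $g(v)=v^{-1}\sin v+O(v^{-2})$, the integrals $g_j=\int_0^\infty g(v)\log^jv\,dv$ converge, and we may extend \eqref{smooth} to infinity at a cost of $O(Y^{-1/10+\eps})$. From $\int_0^vg=\int_0^1s\sin(vs)\,ds\ll1/v$ we find
\[
g_0=0,\qquad g_1=-\lim_{T\to\infty}\int_0^1s\int_0^T\frac{\sin vs}v\,dv\,ds=-\frac\pi4.
\]
Thus $\xi_N$ disappears, and the completed integral is
\[
\frac1{4\pi^3}\sum_{j=1}^3\frac{(-1)^jg_j}{j!}\,\Pi_1^{(j)}(\log4\pi y).
\]
This is a quadratic polynomial in $\log y$, independent of $Y$, with leading coefficient
\[
\frac1{4\pi^3}\cdot\frac\pi4\cdot(-16)=-\frac1{\pi^2}.
\]
We define $\kappa$ and $c$ by writing this polynomial, increased by $1/16$, as $-(4\pi^2)^{-1}\log^2x+\kappa\log x+c$ with $x=y^2$. Then
\begin{equation}\label{GP}
G(y^2)=P_N^*(y)+O(Y^{-1/40}).
\end{equation}

Next we estimate $P_N^*-P_M$. If $n<m\le M\le Y$, then $\sqrt m-\sqrt n\ge1/(2\sqrt Y)>\Lambda$. So $P_N^*-P_M$ consists of the terms of $P_N^*$ whose larger index, say $m$, exceeds $M$. Consider the block $K<m\le2K$, where $K=2^jM\le N$. By Lemma \ref{coeff}(i), its coefficients have total size $O(K^\eps)$. We claim that those whose frequency $\sqrt m\pm\sqrt n$ lies in a given interval $[\ell,\ell+1/Y]$ have total size
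\begin{equation}\label{window}
\ll K^\eps\big(K^{-1}+(\Lambda Y)^{-1}\big).
\end{equation}
We may suppose that $\ell\ge\Lambda$. For the frequencies $\sqrt m+\sqrt n$, and for $\sqrt m-\sqrt n$ with $n\le K/2$, the coefficient is $\ll K^{-5/4+\eps}n^{-3/4}$. Each $n$ admits $O(1+\sqrt K/Y)$ values of $m$, so these terms satisfy \eqref{window}.

For $\sqrt m-\sqrt n$ with $n>K/2$, the coefficient is $\ll K^{-3/2+\eps}/\ell$, and $h=m-n$ takes $O(\ell\sqrt K)$ values. For fixed $h$, the function $\sqrt m-\sqrt{m-h}$ decreases in $m$, and where it is at least $\ell$ its derivative has absolute value
\[
\frac{\sqrt m-\sqrt{m-h}}{2\sqrt{m(m-h)}}\ge\frac\ell{4K}.
\]
Each $h$ therefore admits $O(1+K/(\ell Y))$ values of $m$. This proves \eqref{window}.

By Lemma \ref{mv}, the block has mean square $\ll K^\eps(K^{-1}+Y^{-1/10})$ on $[Y,2Y]$. Minkowski's inequality shows that $P_N^*-P_M$ has mean square $\ll M^{-1+\eps}+Y^{-1/10+\eps}$. With \eqref{GP} this gives \eqref{approx}, and summation over dyadic intervals gives
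\begin{equation}\label{B2}
\limsup_{Y\to\infty}\frac1Y\int_2^Y|G(y^2)-P_M(y)|^2dy\ll M^{-1/2}.
\end{equation}
Hence $G(y^2)$ is $B^2$-almost periodic.

Such a function has a limiting distribution $\mu$, which is the weak limit of the limiting distributions of the approximating polynomials; see \cite[Theorem 2.9]{ANS} and its proof. Since $dx=2y\,dy$, an integration by parts shows that $\mu$ is also the limiting distribution of $G(x)$.
\end{proof}

For later use we describe $\mu$. Let $\theta_q$, for $q$ squarefree, be independent random variables, uniformly distributed on $\mathbb R/2\pi\mathbb Z$. Let $\cQ_M$ be the value of $Q_M$ at
\begin{equation}\label{model}
z_{k^2q}=e^{ik\theta_q}\qquad(k\ge1).
\end{equation}
The numbers $\sqrt q$ are linearly independent over $\mathbb Q$ by a theorem of Besicovitch \cite{Be}. By the Kronecker--Weyl theorem, the joint limiting distribution of $P_M$ and $P_{M'}$ is therefore the law of $(\cQ_M,\cQ_{M'})$. So \eqref{B2} implies that $\cQ_M$ converges in $L^2$ to a random variable $\cQ$, and $\mu$ is the law of $\cQ$.

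\section{Application to large values}

Here we deduce Theorem \ref{omega}. We construct a random $y$ for which $P_M(y)$ has a large mean of prescribed sign, and we pass to $G$ by means of \eqref{approx}.

\begin{proof}[Proof of Theorem \ref{omega}]
Let $N$ be a large integer, and put
\[
M=\exp(N^2),\qquad Z=\exp(N^{12}),\qquad\alpha=N^{-10}.
\]
By Lemma \ref{coeff}(ii), the coefficients of $P_M$ have total size $O(1/\alpha)$. Following \cite{La}, we use the Gamma distribution
\[
d\sigma(t)=\frac1{\Gamma(\alpha)}\Big(\frac tZ\Big)^\alpha e^{-t/Z}\frac{dt}t\quad(t>0),\qquad\hat\sigma(\lambda)=\int e^{4\pi i\lambda t}d\sigma(t)=(1-4\pi i\lambda Z)^{-\alpha}.
\]
The argument of $\hat\sigma(\lambda)$ is at most $\pi\alpha/2$ in absolute value, so $|\Im\hat\sigma|\le2\alpha\,\Re\hat\sigma$. Let
\[
\mathcal R(t)=\prod_{n\le N}\ \sum_{j\in\mathbb Z}2^{-|j|}e^{4\pi ij\sqrt n\,t}=\prod_{n\le N}\frac3{5-4\cos(4\pi\sqrt n\,t)},
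\]
which lies between $3^{-N}$ and $3^N$, and set
\[
I(\lambda)=\int e^{4\pi i\lambda t}\mathcal R(t)\,d\sigma(t)=\sum_{(j_n)\in\mathbb Z^N}2^{-\sum|j_n|}\,\hat\sigma\Big(\lambda+\sum_{n\le N}j_n\sqrt n\Big).
\]
For every real $\lambda$ we have
\begin{equation}\label{sector}
0\le\Re I(\lambda)\le I(0),\qquad|\Im I(\lambda)|\le2\alpha I(0).
\end{equation}
Shifting $j_m$ and $j_n$ by one changes the weight $2^{-\sum|j_n|}$ by a factor of at most $4$. Therefore
\begin{equation}\label{resonate}
\Re I(\sqrt m-\sqrt n)\ge I(0)/4\qquad(n<m\le N).
\end{equation}

Fix a sign. Let $t$ have the law $\mathcal R\,d\sigma/I(0)$, let $u$ be independent of $t$ and uniform on $[0,1]$, and put $y=t\pm u$. The average over $u$ shows that $\E\cos(4\pi\lambda y)\ll1/\lambda$, so the second sum in \eqref{defQ} contributes $O(1)$ to $\E P_M(y)$. By \eqref{sector}, for $\lambda>0$,
\[
\pm\,\E\sin(4\pi\lambda y)=\frac{\Re I(\lambda)}{I(0)}\cdot\frac{1-\cos4\pi\lambda}{4\pi\lambda}+O(\alpha).
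\]
The errors $O(\alpha)$ also contribute $O(1)$ to $\E P_M(y)$, and the main terms are non-negative. We keep only those with $m\le N$ and $\lambda=\sqrt m-\sqrt n\le1/10$, for which $1-\cos4\pi\lambda\gg\lambda^2$. Proposition \ref{spacing} gives $R_N(1/10)\gg\log^3N$, so \eqref{resonate} implies
\begin{equation}\label{largemean}
\pm\,\E P_M(y)\gg\log^3N.
\end{equation}

Let $J=[M,Z^2]$. Since $\mathcal R/I(0)\le9^N$, we have
\[
\Prob(y\notin J)\ll9^N\big((2M/Z)^\alpha+e^{-Z/2}\big)\ll e^{-N^2/2}.
\]
As $P_M\ll N^{10}$, this event contributes $o(1)$ to \eqref{largemean}. On $J$ the density of $y$ is $O(9^N/y)$. We cover $J$ by $O(N^{12})$ dyadic intervals and apply \eqref{approx} and Cauchy's inequality to each of them. This gives
\[
\E\big[\mathbf 1_{y\in J}\,|G(y^2)-P_M(y)|\big]\ll9^NN^{12}M^{-1/40}=o(1).
\]
Hence $\pm G(y^2)\gg\log^3N$ for some $y\in J$. The number $x=y^2$ tends to infinity with $N$ and satisfies $\log\log x\ll\log N$. The theorem follows.
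\end{proof}

\section{Calculation of the tails of $\mu$}

The tails of $\mu$ are governed by the largest value that the variables $\theta_q$ with $q\le M$ can produce. We determine this value in Proposition \ref{max}. Throughout the section $M$ is large, $L=\log M$, and $\beta=\log4-1$. A \emph{pair} is a pair of integers $1\le n<m\le M$. Its \emph{gap} is $h=m-n$ and its \emph{weight} is $b_mb_n/h$. We call it \emph{primitive} if $\gcd(m,n)$ is squarefree. Every pair is uniquely a square multiple of a primitive one.

\subsection{Weights of pairs with a small gap}
Let $T(h)=\sum_{n\le M-h}b_nb_{n+h}$. Cauchy's inequality gives $T(h)\le T(0)\ll L^4$. It also shows that the pairs with $n\le L^2$ and $h\le L$ have total weight $O(\log^5L)$.

\begin{lemma}\label{ingham}
Let $A$ and $B$ be fixed positive integers. For $1\le H\le L^2$,
\[
\sum_{\substack{n<m\le M\\ m-n\le H}}\frac{d(m/A)\,d(n/B)}{(m-n)\sqrt{mn}}=\frac{L^3\log H}{3AB}+O_{A,B}(L^3).
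\]
Moreover $T(h)\ll\sigma_{-1}(h)L^3$ for $1\le h\le L^2$.
\end{lemma}

\begin{proof}
Fix $h$ and omit the factor $1/h$ for the moment. Replacing $\sqrt{mn}$ by $m$ costs $O(h)$. Unless $m/A$ is a square, $d(m/A)$ is twice the number of $u$ with $Au\mid m$ and $Au^2\le m$, and similarly for $d(n/B)$. The squares contribute $O(1)$. So the sum for our $h$ is
\[
4\sum_{u,v\le\sqrt M}\ \sum_{\substack{m_0\le m\le M\\ Au\mid m,\ Bv\mid m-h}}\frac1m+O(h),\qquad m_0=\max(Au^2,Bv^2+h).
\]
Let $\delta=\gcd(Au,Bv)$ and $w=\max(u,v)$, and write $\log^+=\max(\log,0)$. The inner sum is empty unless $\delta\mid h$. In that case, since $w^2\le m_0\ll w^2h$, it equals
\[
\frac{\delta}{ABuv}\Big(\log^+\frac M{w^2}+O(\log2h)\Big)+O(w^{-2}).
\]
For $A=B=1$ this gives the bound for $T(h)$. For the first assertion, divide by $h$ and sum over $h\le H$. The error terms contribute $O(L^2\log^2L)$. In the main term we use
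\[
\sum_{h\le H,\ \delta\mid h}\frac\delta h=\log H+O(\log2\delta),\qquad\sum_{u,v\le\sqrt M}\frac{\log2\delta}{uv}\ll L^2,
\]
and
\[
4\sum_{u,v}\frac1{uv}\log^+\frac M{w^2}=\int_1^M\Big(\sum_{u\le\sqrt t}\frac2u\Big)^2\frac{dt}t=\frac{L^3}3+O(L^2).\qedhere
\]
\end{proof}

In \eqref{model} we have $z_{j^2n}=z_n^j$, so the phases of the square multiples of a pair are tied together. This leads us to define
\[
\varrho(m,n)=\max_{\psi\in\mathbb R}\sum_{j=1}^\infty\frac{d(j^2m)\,d(j^2n)}{d(m)\,d(n)}\,\frac{\sin j\psi}{j^4},\qquad\Sigma(H)=\sum_{\substack{(m,n)\text{ primitive}\\ m-n\le H}}\frac{b_mb_n}{m-n}\,\varrho(m,n).
\]
Since $d(j^2n)\le d(j^2)d(n)$, the function $\varrho$ is bounded, and the terms $j>J$ of the series have sum $O(J^{-2})$.

\begin{lemma}\label{sigma}
If $H\le L$ and $H\to\infty$, then $\Sigma(H)=(\Theta/3+o(1))L^3\log H$.
\end{lemma}

\begin{proof}
Choose a pair with gap at most $H$ at random, with probability proportional to its weight. By Lemma \ref{ingham} the total weight is asymptotic to $\frac13L^3\log H$. So we must show that $\varrho$ times the indicator of primitivity has mean $\Theta+o(1)$. Let $\omega(f)$ be the number of prime factors of $f$. The identity
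\[
d(m)\mathbf 1_{A\mid m}=\sum_{\substack{f\mid A\\ f\text{ squarefree}}}(-1)^{\omega(f)}d(A/f)\,d\big(m/(Af)\big)
\]
and Lemma \ref{ingham} show that the probability of $A\mid m$, $B\mid n$ tends to $\nu(A)\nu(B)$. Here $\nu$ is multiplicative and
\[
\nu(p^a)=(a+1)p^{-a}-ap^{-a-1}=\Prob(U_p\ge a).
\]
Hence, for fixed $J$, the exponents of the primes $p\le J$ in $m$ and $n$ converge in law to $(U_p,U_p')_{p\le J}$.

Now truncate the series in $\varrho$ to $j\le J$, and test primitivity only at primes $p\le J$. The resulting function is bounded and depends only on these exponents. Its mean therefore tends to the corresponding truncation of \eqref{defTheta}, which in turn tends to $\Theta$ as $J\to\infty$. The truncation changes the mean by $O(J^{-2})$ plus a bounded multiple of the probability that $p^2\mid h$ for some $p>J$. By the bound for $T(h)$, this probability is $O(1/J)$.
\end{proof}

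The next lemma will show that several classes of pairs are negligible.

\begin{lemma}\label{nt}
Fix $s_1,\ldots,s_r\ge0$. Let $\ell_i(n)=u_in+v_i$ be pairwise non-proportional linear forms with integer coefficients $1\le u_i\le L^6$ and $|v_i|\le L^6$. Then
\[
\sum_{\substack{n\le M\\ \text{all }\ell_i(n)\ge1}}\frac1n\prod_{i=1}^rd(\ell_i(n))^{s_i}\ll L^{1+\sum_i(2^{s_i}-1)+\eps}.
\]
\end{lemma}

\begin{proof}
Dividing each form by $\gcd(u_i,v_i)$ costs a factor $O(L^\eps)$, and the terms $n\le L^7$ contribute $O(L^\eps)$. For the other terms we use the theorem of Nair and Tenenbaum \cite{NT}, in the version uniform in the discriminant due to Henriot \cite{He}. For pairwise non-proportional forms with $\gcd(u_i,v_i)=1$ and $u_i,|v_i|\le X$, it gives
\[
\sum_{X<n\le2X}\prod_{i=1}^rd(\ell_i(n))^{s_i}\ll X(\log X)^{\sum_i(2^{s_i}-1)}\prod_{p\mid\mathcal D}\Big(1+\frac1p\Big)^{O(1)},
\]
where $\mathcal D=\prod_iu_i\prod_{i<j}(u_iv_j-u_jv_i)$ and the constants depend only on $r$ and the $s_i$. The last product is $O(L^\eps)$, and we sum over dyadic $X$.
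\end{proof}

For large gaps we use Hilbert's inequality after an averaging.

\begin{lemma}\label{hilbert}
Let $(w_n)$ be supported on $[1,M]$ with $|w_n|\le b_n$, and let $1\le H\le L$ be an integer. Then
\[
\Im\sum_{m-n>H}\frac{w_m\overline{w_n}}{m-n}\ll\frac1H\sum_n|w_n|^2+L^3.
\]
\end{lemma}

\begin{proof}
Let $W(h)=\sum_n|w_nw_{n+h}|$, and put $v_n=H^{-1}\sum_{0\le j<H}w_{n+j}$ for $n\in\mathbb Z$. Hilbert's inequality gives
\[
\Big|\sum_{m\ne n}\frac{v_m\overline{v_n}}{m-n}\Big|\le\pi\sum_n|v_n|^2\ll\frac1H\sum_{0\le h<H}W(h).
\]
The sum on the left equals $\sum_{m,n}w_m\overline{w_n}\,k(m-n)$, where
\[
k(h)=\sum_{j\ge1}\frac{\tau(h-j)-\tau(h+j)}j,\qquad\tau(j)=\frac{\max(H-|j|,0)}{H^2}.
\]
For $|h|\le2H$ this series has at most $3H$ non-zero terms, each $O(H^{-2})$. For $|h|>2H$ we have $k(h)=1/h+O(H/h^2)$, because $\sum_j\tau(j)=1$. So $k$ differs by $O(H/(H^2+h^2))$ from the kernel which is $1/h$ for $|h|>H$ and $0$ otherwise. The expression in the lemma is therefore
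\[
\ll\sum_{h\ge0}\frac{H\,W(h)}{H^2+h^2}\ll\frac{W(0)}H+L^3\sum_{1\le h\le L^2}\frac{H\sigma_{-1}(h)}{H^2+h^2}+L^4\sum_{h>L^2}\frac H{h^2}\ll\frac{W(0)}H+L^3,
\]
by Lemma \ref{ingham}.
\end{proof}

\subsection{The largest value of the quadratic form}
We call $q$ the \emph{kernel} of the integer $k^2q$. Let $\E_M$ denote integration over all $\theta_q$ with $q>M$, and put $\cQ^{(M)}=\E_M\cQ$. This integration removes exactly those terms of \eqref{defQ} in which $m$ or $n$ has kernel greater than $M$. By Lemma \ref{coeff}(i), the terms involving a given $\theta_q$ have total size
\begin{equation}\label{influence}
\ll\sum_{k\ge1}(k^2q)^{-1+\eps}\ll q^{-1+\eps}.
\end{equation}
Thus $\cQ^{(M)}$ is an absolutely convergent series in finitely many variables. For fixed $0<\eta\le1$, the same lemma gives, uniformly in $\theta$,
\begin{equation}\label{compare}
\cQ^{(M)}-\E_M\cQ_{M^{1+\eta}}\ll\sum_{q\le M}\ \sum_{k^2q>M^{1+\eta}}(k^2q)^{-1+\eps}\ll M^{-\eta/2+\eps}\ll1.
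\end{equation}

\begin{prop}\label{max}
For each choice of sign, $\max_\theta\big(\pm\cQ^{(M)}\big)=(C+o(1))L^3\log L$.
\end{prop}

\begin{proof}
Fix $0<\eta<1/10$. Implied constants may depend on $\eta$.

\emph{The upper bound.} By \eqref{compare} and Lemma \ref{coeff}(ii), it suffices to show that
\begin{equation}\label{Supper}
|S_M(z)|\le(\beta\Theta/3+o(1))L^3\log L
\end{equation}
uniformly for $z$ of the form \eqref{model}, since replacing $M$ by $M^{1+\eta}$ multiplies the right side by $(1+\eta)^3+o(1)$. Let $H=\lfloor L^{\beta+\eta}\rfloor$ and $D=L^{1+\beta+\eta}$. We divide the gaps into three ranges.

The gaps $h>\lfloor L\rfloor$ contribute $O(L^3)$, by Lemma \ref{hilbert} with $w_n=b_nz_n$.

Consider next $H<h\le\lfloor L\rfloor$. By Lemma \ref{nt} with exponents $1+s$ and $1$, the pairs in this range with $n>L^2$ and $\max(d(m),d(n))>D$ have total weight
\[
\ll D^{-s}L^{1+2^{1+s}+\eps}=L^{3-s\eta+O(s^2)+\eps}.
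\]
This is $O(L^3)$ if $s>0$ is small in terms of $\eta$. For the pairs with $d(m),d(n)\le D$, take $w_n=b_nz_n\mathbf 1_{d(n)\le D}$. Then
\[
\sum_n|w_n|^2\le D\sum_{n\le M}\frac{d(n)}n\ll HL^3.
\]
Lemma \ref{hilbert}, applied with $H$ and with $\lfloor L\rfloor$, shows that these pairs also contribute $O(L^3)$.

Finally, group the pairs with gap at most $H$ into square multiples of primitive pairs. A primitive pair $(m,n)$ with $z_m\overline{z_n}=e^{i\psi}$ gives
\[
\frac{b_mb_n}h\sum_{j\le J}\frac{d(j^2m)\,d(j^2n)}{d(m)\,d(n)}\,\frac{\sin j\psi}{j^4},\qquad J^2=\min\Big(\frac Hh,\frac Mm\Big).
\]
The sum over $j$ has absolute value at most $\varrho(m,n)+O(h/H+m/M)$. By the bound for $T(h)$, the errors $h/H$ contribute $O(L^3)$. The errors $m/M$ contribute $O(L^2\log L)$ from $m\le M/L$. They contribute $O(L^3)$ from $m>M/L$, as we see by applying Lemma \ref{ingham} to $M$ and to $M/L$ and subtracting. Altogether $|S_M(z)|\le\Sigma(H)+O(L^3)$. Since $\eta$ is arbitrary, Lemma \ref{sigma} gives \eqref{Supper}.

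\emph{The lower bound.} Now let
\[
H=L^{\beta-2\eta},\qquad D=L^{1+\beta-\eta},\qquad K=L^{\eta/2}.
\]
Let $\cP$ be the set of primitive pairs with gap at most $H$. Let $\cP'$ consist of the pairs in $\cP$ with $n>L^2$ in which both members have at least $D$ divisors and are of the form $k^2q$ with $k\le K$. The two members of such a pair have different kernels, for otherwise $h\ge\sqrt n>H$. Let $\cP''$ consist of the pairs in $\cP'$ which share no kernel with any other pair in $\cP'$. We claim that $\cP\setminus\cP''$ has weight $O(L^3)$.

We may ignore the pairs with $n\le L^2$. By Lemma \ref{nt} with exponents $1-s$ and $1$, the pairs in which a member has fewer than $D$ divisors have weight
\[
\ll D^sL^{1+2^{1-s}+\eps}=L^{3-s\eta+O(s^2)+\eps}\ll L^3
\]
for small $s>0$. Next, a pair with members $k^2q$ and $k^2q+h$, where now $h$ may have either sign, has weight
\begin{equation}\label{weight}
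\ll\frac{d(k^2)}{k^2|h|}\cdot\frac{d(q)\,d(k^2q+h)}q.
\end{equation}
By Lemma \ref{nt}, the pairs with $K<k\le L^3$ have weight $\ll K^{-1/2}L^{3+\eps}\ll L^3$. By Cauchy's inequality, those with $k>L^3$ have weight
\[
\ll L^4\log L\,\Big(\sum_{k>L^3}\frac{d(k^2)^2}{k^2}\Big)^{1/2}\ll L^3.
\]
This accounts for $\cP\setminus\cP'$.

A pair in $\cP'\setminus\cP''$ has members $k^2q$ and $k^2q+h$, and there is another pair in $\cP'$ with members $k'^2q$ and $k'^2q+h'$. Here $k,k'\le K$, $0<|h|,|h'|\le H$, and $(k,h)\ne(k',h')$. The forms $k^2q+h$ and $k'^2q+h'$ in the variable $q$ are not proportional. To see this, write $k/k'=u/v$ in lowest terms. Proportionality would give $hv^2=h'u^2$. Then $u^2$ would divide both members of the first pair and $v^2$ both members of the second, and primitivity would force $u=v=1$. Since $d(k'^2q+h')\ge D$, we may multiply \eqref{weight} by $d(k'^2q+h')/D$ and apply Lemma \ref{nt} with three forms. Summing over $k,k',h,h'$, we find that $\cP'\setminus\cP''$ has weight
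\[
\ll KHD^{-1}L^{4+\eps}=L^{3-\eta/2+\eps}.
\]
The claim is proved.

Fix a sign. For each pair in $\cP''$, write $m=l^2q'$ and $n=k^2q$, let $\psi_{m,n}$ attain the maximum in $\varrho(m,n)$, and impose the relation
\[
l\theta_{q'}-k\theta_q=\pm\psi_{m,n}.
\]
Different pairs involve disjoint variables, so these relations define a coset of a closed subgroup of the torus. Let $\E'$ denote the average over this coset. A character has non-zero average only if it is a product of powers of the characters $e^{i(l\theta_{q'}-k\theta_q)}$. For any $n'<m'$, the character $z_{m'}\overline{z_{n'}}$ is non-trivial and involves at most two variables. Hence its average vanishes unless $(m',n')=(j^2m,j^2n)$ with $(m,n)\in\cP''$ and $j\ge1$, in which case the average is $e^{\pm ij\psi_{m,n}}$. All $j\le\sqrt M$ occur in $S_{M^2}$, so
\[
\pm\,\E'S_{M^2}(z)=\sum_{(m,n)\in\cP''}\frac{b_mb_n}{m-n}\big(\varrho(m,n)+O(1/M)\big)=\Sigma(H)+O(L^3).
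\]
The variables with $q>M$ are unconstrained, and therefore $\E'\E_M=\E'$. By \eqref{compare} and Lemma \ref{coeff}(ii),
\[
\pm\,\E'\cQ^{(M)}=\pm\,\E'\cQ_{M^2}+O(1)=\frac{\Sigma(H)}{2\pi^3}+O(L^3).
\]
Lemma \ref{sigma} now gives the lower bound, because $\eta$ is arbitrary.
\end{proof}

\subsection{Proofs of Theorem \ref{tails} and Corollary \ref{moments}}
The sequence $(\cQ^{(n)})_{n\in\mathbb N}$ is a martingale converging to $\cQ$, and by \eqref{influence} its $n$-th increment is $O(n^{-1+\eps})$. Azuma's inequality \cite{Az} states that a sum of martingale differences bounded by constants $d_n$ exceeds $v$ in absolute value with probability at most $2\exp(-v^2/(2\sum d_n^2))$. Thus, conditionally on any values of $\theta_q$ for $q\le M$,
\begin{equation}\label{azuma}
\Prob\big(|\cQ-\cQ^{(M)}|>v\big)\le2\exp(-c_\eps v^2M^{1-\eps})\qquad(v>0),
\end{equation}
where $c_\eps>0$.

In the other direction, move each $\theta_q$ with $q\le M$ by at most $\pi M^{-2}$ from a point at which $\pm\cQ^{(M)}$ is largest. Every phase in $\E_M\cQ_{M^2}$ changes by $O(1/M)$. By \eqref{compare} and Lemma \ref{coeff}(ii), $\cQ^{(M)}$ changes by $O(1)$. This neighbourhood has probability at least $M^{-2M}$. Hence Proposition \ref{max} and \eqref{azuma} give, for fixed $0<\eta<\min(C,1)$ and large $M$,
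\begin{align}
\Prob\big(\pm\cQ>(C-\eta)L^3\log L\big)&\ge\tfrac12M^{-2M},\label{low}\\
\Prob\big(\pm\cQ>(C+\eta)L^3\log L\big)&\le\exp(-M^{1-\eta}).\label{up}
\end{align}

\begin{proof}[Proof of Theorem \ref{tails}]
For fixed $C'>0$, the solution of $C'L^3\log L=V$ satisfies
\[
L\sim\Big(\frac{3V}{C'\log V}\Big)^{1/3}.
\]
With $C'=C-\eta$, \eqref{low} gives $\log\log(1/\Prob(\pm\cQ>V))\le(1+o(1))L$. With $C'=C+\eta$, \eqref{up} shows that the same quantity is at least $(1-\eta)L$. We let $\eta$ tend to zero and recall that $\mu$ is the law of $\cQ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moments}]
(i) For an open set $U$, the lower density of $\{x\mid G(x)\in U\}$ is at least $\mu(U)$. Theorem \ref{tails} shows that every half-line has positive measure.\\
(ii) By \eqref{tsang} and a dyadic decomposition, $X^{-1}\int_2^X|G(x)|^{r+1}dx$ is bounded for each fixed $r$. So $|G|^r$ is uniformly integrable, and $m_r$ exists and equals $\|\cQ\|_r=(\E|\cQ|^r)^{1/r}$. For $M=r^{1+\eta}$, \eqref{azuma} gives $\|\cQ-\cQ^{(M)}\|_r\ll\sqrt r\,M^{-1/2+\eps}\ll1$, so Proposition \ref{max} yields
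\[
m_r\le\big(C(1+\eta)^3+o(1)\big)(\log r)^3\log\log r.
\]
For $M=r^{1-\eta}$ we have $(\frac12M^{-2M})^{1/r}\to1$, so \eqref{low} yields
\[
m_r\ge\big((C-\eta)(1-\eta)^3+o(1)\big)(\log r)^3\log\log r.
\]
Letting $\eta$ tend to zero gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANS} A. Akbary, N. Ng, and M. Shahabi, \emph{Limiting distributions of the classical error terms of prime number theory}, Q. J. Math. \textbf{65} (2014), 743--780.

\bibitem{Az} K. Azuma, \emph{Weighted sums of certain dependent random variables}, T\^ohoku Math. J. (2) \textbf{19} (1967), 357--367.

\bibitem{Be} A. S. Besicovitch, \emph{On the linear independence of fractional powers of integers}, J. London Math. Soc. \textbf{15} (1940), 3--6.

\bibitem{Cr} H. Cram\'er, \emph{\"Uber zwei S\"atze des Herrn G. H. Hardy}, Math. Z. \textbf{15} (1922), 201--210.

\bibitem{Ha} J. L. Hafner, \emph{New omega theorems for two classical lattice point problems}, Invent. Math. \textbf{63} (1981), 181--186.

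\bibitem{HB1} D. R. Heath-Brown, \emph{The fourth power moment of the Riemann zeta function}, Proc. London Math. Soc. (3) \textbf{38} (1979), 385--422.

\bibitem{HB2} D. R. Heath-Brown, \emph{The distribution and moments of the error term in the Dirichlet divisor problem}, Acta Arith. \textbf{60} (1992), 389--415.

\bibitem{He} K. Henriot, \emph{Nair--Tenenbaum bounds uniform with respect to the discriminant}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 405--424; erratum, \textbf{157} (2014), 375--377.

\bibitem{Iv1} A. Ivi\'c, \emph{The Riemann Zeta-Function}, Wiley, New York, 1985.

\bibitem{Iv2} A. Ivi\'c, \emph{On the integral of the error term in the Dirichlet divisor problem}, arXiv:math/0510114.

\bibitem{La} Y. Lamzouri, \emph{Sharp omega results for the divisor and circle problems}, arXiv:2605.21476.

\bibitem{LT1} Y.-K. Lau and K.-M. Tsang, \emph{Mean square of the remainder term in the Dirichlet divisor problem}, J. Th\'eor. Nombres Bordeaux \textbf{7} (1995), 75--92.

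\bibitem{LT2} Y.-K. Lau and K.-M. Tsang, \emph{On the mean square formula of the error term in the Dirichlet divisor problem}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 277--287.

\bibitem{Me} T. Meurman, \emph{On the mean square of the Riemann zeta-function}, Quart. J. Math. Oxford (2) \textbf{38} (1987), 337--343.

\bibitem{NT} M. Nair and G. Tenenbaum, \emph{Short sums of certain arithmetic functions}, Acta Math. \textbf{180} (1998), 119--144.

\bibitem{No} W. G. Nowak, \emph{Lattice points in a circle: an improved mean-square asymptotics}, Acta Arith. \textbf{113} (2004), 259--272.

\bibitem{Pr} E. Preissmann, \emph{Sur la moyenne quadratique du terme de reste du probl\`eme du cercle}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{306} (1988), 151--154.

\bibitem{To} K.-C. Tong, \emph{On divisor problems III}, Acta Math. Sinica \textbf{6} (1956), 515--541.

\bibitem{Ts} K.-M. Tsang, \emph{Mean square of the remainder term in the Dirichlet divisor problem II}, Acta Arith. \textbf{71} (1995), 279--299.

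\bibitem{Zh} W. Zhai, \emph{A survey on moments of a class of error terms}, Adv. Math. (China) \textbf{55} (2026), 481--504; arXiv:2607.17249.

\end{thebibliography}

\end{document}
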